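# Averaging for all time in the FitzHugh–Nagumo system, without smallness of the stimulus or the data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cerpa, Courdurier, Hernández, Medina and Paduro approximated the FitzHugh–Nagumo equation with two rapidly oscillating sources by a partially averaged system. They require the amplitudes and the initial data to be small, depending on the desired accuracy. We remove both restrictions for all their admissible parameters outside a bounded set. The error is $O(1/\omega)$ uniformly in space and time, in every dimension, and this rate is optimal. For large $\gamma$, uniform averaging for all stimuli and data holds if and only if the unforced system has a unique constant equilibrium. At fixed small amplitude we treat every linearly stable rest state. A counterexample shows that, for general waveforms, some admissible parameters must be excluded.

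## 1. Introduction and results

Let $F(s)=s-s^3/3$, $\varepsilon,\beta,\gamma>0$ and $\rho\ge0$. On $\mathbb R^d$ consider
$$
f_t=\Delta f+F(f)-g+\partial_tJ,\qquad g_t=\rho\Delta g+\varepsilon(f-\gamma g+\beta).\tag{1}
$$
Temporal interference stimulation corresponds to
$$
J=A(x)\sin\omega_1t+B(x)\sin\omega_2t,\qquad \omega_2=\omega_1+\eta .\tag{2}
$$
Put $\kappa=1/\gamma$ and $b=\beta/\gamma$. Let $p$ be the unique positive root of $F(p)+b-\kappa p=0$, and let $w_0=b-\kappa p$. The rest state is $(f,g)=(-p,w_0)$.

### Previous results

The best previous result I know for (1)–(2) is the main theorem of [1]. It concerns $d=1$, Lorentzian profiles $A,B$, and *admissible* pairs $(\beta,\gamma)$. Admissibility is equivalent to
$$
9\beta^2\gamma>4(\gamma-1)^3,\qquad p^2>1+4/\gamma.\tag{3}
$$
The first inequality says that the constant equilibrium is unique.

The theorem states that, given $\mu>0$, the averaging error is at most $\mu$ for all time if $\omega_1$ is large and if $A$, $B$ and the initial distance from rest are small *depending on $\mu$*. The initial deviation from rest must lie in a Sobolev space of order at least three. The statement gives no convergence for a fixed nonzero source. An $O(1/\omega_1)$ bound is proved in [1] for the linearized error, again at small amplitude.

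Rodríguez and Cerpa [2] recently proved an analogue for boundary forcing, with the same kind of smallness. The ODE model is studied in [3, 4]. General averaging theory gives finite-time estimates, continuation of hyperbolic solutions and convergence of attractors [5, 6]. Tracking a trajectory for all time requires a stability property of the averaged flow [7]. The main work below is to establish that property at large amplitude.

### Setting

Let $X$ be the space of bounded uniformly continuous functions on $\mathbb R^d$, with sup norm $\|\cdot\|$. For pairs we use the maximum of the two norms. Let $X^k$ consist of functions whose derivatives of order at most $k$ lie in $X$, with $\|\cdot\|_k$ the sum of their norms.

A *stimulus of size at most $R$* is a pair $J,m:[0,\infty)\to X^4$, with $J$ locally Lipschitz and $m$ piecewise continuous, such that $\|J(t)\|_2\le R$ and $0\le m\le R$. Its *defect* is
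$$
\delta=\sup_{0\le s\le t\le s+1}\Big(\Big\|\int_s^tJ\Big\|_4+\Big\|\int_s^t(J^2-m)\Big\|_2+\Big\|\int_s^tJ^3\Big\|_2\Big).
$$
For (2), with any $A,B\in X^4$ and $0\le\eta\le\omega_1/2$, take $m=\frac12(A^2+B^2)+AB\cos\eta t$. Every frequency occurring in $J$, $J^2-m$ and $J^3$ is at least $\omega_1/2$. Hence
$$\delta\le C(A,B)/\omega_1 .$$

With $u=J-f$, system (1) becomes
$$
u_t=\Delta u-\Delta J+F(u-J)+g,\qquad g_t=\rho\Delta g+\varepsilon(\beta-u+J-\gamma g).\tag{4}
$$
The partially averaged system is
$$
U_t=\Delta U+F(U)-mU+G,\qquad G_t=\rho\Delta G+\varepsilon(\beta-U-\gamma G).\tag{5}
$$
This is the system of [1], with $U=p-V$ and $G=w_0+W$ in the notation used there. We solve (4) and (5) in the mild sense, with the same datum $y_0=(J(0)-f(0),g(0))\in X\times X$. In these variables the rest state is $(p,w_0)$.

We say that **uniform averaging** holds for a class of data if for every $R$ there is $C$ such that
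$$
\sup_{t\ge0}\big(\|f-(J-U)\|+\|g-G\|\big)\le C\delta\tag{6}
$$
for every stimulus of size at most $R$ and every datum in the class with $\|y_0\|\le R$. For (2), this means an error $O(1/\omega_1)$ for all time at arbitrary fixed amplitudes.

### New results

Let $M>\sqrt3$ solve $M^3/3-M=b$, and put
$$
g_*=b-\kappa M,\qquad \mathcal R=[0,M]\times[g_*,b].
$$
Since $0<p<M$, the rest state lies in the interior of $\mathcal R$. We use the condition
$$
g_*>\sqrt{\max(\kappa,4/3)-56/45}.\tag{H}
$$
For $\gamma\ge3/4$ it reads $g_*>\sqrt{4/45}=0.298\ldots$

**Theorem 1 (arbitrary amplitudes).** Let $d\ge1$, $\varepsilon>0$ and $\rho\ge0$ be arbitrary.

(a) Under (H), uniform averaging holds for data with values in $\mathcal R$.

(b) If (H) holds and $g_*>2/3$, uniform averaging holds for all data.

(c) There is $\gamma_0$, depending only on $d$, such that for $\gamma\ge\gamma_0$ uniform averaging holds for all data **if and only if** $9\beta^2\gamma>4(\gamma-1)^3$.

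(d) In (b) and in the affirmative case of (c), there is $\delta_0(R)>0$ with the following property. For a stimulus of size at most $R$ with $\delta\le\delta_0(R)$, any two solutions of (1) with $\|y_0\|\le R$ approach each other exponentially in $X\times X$.

**Corollary 2.** Let $(\beta,\gamma)$ be admissible. Uniform averaging holds for all data if $p^2\ge5$ or $\gamma\ge\gamma_0$. This covers all admissible pairs outside a bounded set.

It holds for data with values in $\mathcal R$ if $p\ge2$, or if $\gamma\ge8$, or if $\gamma\ge6$ and $\beta\ge2\gamma/3$. The last case contains the whole explicit family of admissible pairs exhibited in [1].

**Theorem 3 (all stable rest states).** Suppose that the rest state is linearly stable, that is,
$$
1-p^2<\varepsilon\gamma,\qquad (k+p^2-1)(\varepsilon\gamma+\rho k)+\varepsilon>0\quad\text{for all }k\ge0.
$$
Then there is $r>0$ such that (6) holds, with $C=C(R)$, for all stimuli of size at most $R$ with $m\le r$ and all data with $\|y_0-(p,w_0)\|\le r$.

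The hypothesis holds whenever $p\ge1$. It therefore covers every admissible pair. It also covers FitzHugh's classical values $\beta=0.7$, $\gamma=0.8$, which are not admissible.

**Theorem 4 (sharpness).**

(a) For (2) with fixed $A,B$ and $\eta>0$, in any of the cases above where (6) holds,
$$\liminf_{\omega_1\to\infty}\ \omega_1\sup_{t\ge0}\|g-G\|\ge\varepsilon\,\big\||A|+|B|\big\|.$$

(b) There are an admissible pair and an $\varepsilon>0$ for which uniform averaging fails, even for the single datum $(p,w_0)$.

The counterexamples for Theorems 1(c) and 4(b) use spatially constant stimuli that are not of the form (2). I do not determine the exact boundary of the exceptional parameter set.

**Method.** A large $m$ drives $U$ towards $0$, where $F'>0$. When $m$ then drops, nearby solutions can separate, and the usual energy is not contracting. We use instead an energy with weight $1/(U+\alpha)$, for which $m$ always has a favourable sign. This combines the ideas of state-dependent contraction metrics [8] and relative entropy [9]. We also use invariant rectangles [10], spreading subsolutions in the style of [11], and the classical near-identity transformation and iteration of averaging theory [7].

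Constants may depend on $d,\varepsilon,\beta,\gamma,\rho$ unless stated otherwise.

## 2. Reduction to stability of the averaged flow

Write $S_J(t,s)$ and $S(t,s)$ for the solution maps of (4) and (5). Suppose that the stimulus and the datum have size at most $R$. For large $L=L(R)$, both reaction fields point into the rectangle
$$|u|\le L,\qquad |g|\le(L+\beta+R+1)/\gamma .$$
This rectangle is invariant: after a large multiple of the unknown is added to both sides of the equations, the Picard map preserves it. Hence solutions are global and bounded by some $R'=R'(R)\ge R$.

By Gronwall's inequality, the first and second derivatives of both solution maps with respect to the datum are bounded in terms of $R$ and an upper bound for $t-s$.

Data in $X^2\times X^2$ give solutions that remain in this space and are classical away from the jumps of $m$. We work with such data. Our constants do not involve their derivatives, and mollification preserves the property of taking values in a rectangle. The results therefore extend to $X\times X$ by continuous dependence.

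**Lemma 5.** For stimuli of size at most $R$, $\|y\|\le R$ and $0\le t-s\le T$,
$$\|S_J(t,s)y-S(t,s)y\|\le C(R,T)\,\delta .$$

*Proof.* Solutions are bounded, so we may assume $\delta\le1$. Let $J_1,J_2,J_3$ be the time primitives of $J$, $J^2-m$, $J^3$ that vanish at time $s$. Set
$$\Xi(z,x,t)=-\Delta J_1+(z^2-1)J_1-zJ_2+J_3/3 .$$
The first equation of (4) is $u_t-\Delta u=F(u)-mu+g+\Xi_t(u,x,t)$, and its right side is bounded. The chain rule gives
$$(\partial_t-\Delta)[\Xi(u,x,t)]=\Xi_t+\Xi_z(u_t-\Delta u)-\Delta_x\Xi-2\nabla_x\Xi_z\cdot\nabla u-\Xi_{zz}|\nabla u|^2 .$$

Put $\tilde u=u-\Xi(u,x,t)$ and $\tilde g=g-\varepsilon J_1$. This pair equals $y$ at time $s$ and differs from $(u,g)$ by $O(\delta)$. It solves (5) up to residuals bounded by $C\delta(1+|\nabla u|^2)$ in the first equation and by $C\delta$ in the second. The identity $2|\nabla u|^2=2u(u_t-\Delta u)-(\partial_t-\Delta)u^2$ gives
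$$\Big\|\int_s^te^{(t-\tau)\Delta}|\nabla u(\tau)|^2\,d\tau\Big\|\le C .$$
Duhamel's formula and Gronwall's inequality finish the proof. ∎

**Lemma 6.** Let the stimulus and $y_0$ have size at most $R$, and let $Y(t)=S(t,0)y_0$. Suppose that, for some $K,\lambda,r>0$,
$$
\|S(t,s)z-Y(t)\|\le Ke^{-\lambda(t-s)}\|z-Y(s)\|\quad\text{whenever } t\ge s\ge0,\ \|z-Y(s)\|\le r.\tag{S}
$$
Then (6) holds with $C=C(R,K,\lambda,r)$.

*Proof.* Choose $T>0$ with $Ke^{-\lambda T}\le1/2$. Let $C_1=C(R',T)$ be the constant of Lemma 5, and let $E(t)=\|S_J(t,0)y_0-Y(t)\|$. If $E(nT)\le r$, then
$$E(t)\le C_1\delta+Ke^{-\lambda(t-nT)}E(nT)\qquad\text{for } nT\le t\le(n+1)T .$$
If $2C_1\delta\le r$, induction gives $E(nT)\le2C_1\delta$ for all $n$, so $E\le(1+2K)C_1\delta$. Otherwise $E\le2R'\le4R'C_1\delta/r$. ∎

## 3. Contraction and attraction

The constants in this section are independent of $m\ge0$ and of the time interval. Differential inequalities are understood in distributions. The first lemma passes from energy estimates to the sup norm, also when $\rho=0$.

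**Lemma 7.** Let $\phi,\psi,e_1,e_2\in C([s,T];X)$ and $L,c>0$. Assume that $L^{-1}\phi^2\le e_1\le L\phi^2$, that $L^{-1}\psi^2\le e_2\le L\psi^2$, and that
$$
(\partial_t-\Delta)|\phi|\le|\phi|+|\psi|,\qquad(\partial_t-\rho\Delta)|\psi|\le\varepsilon|\phi|-\varepsilon\gamma|\psi|,\tag{7}
$$
$$
(\partial_t-\Delta)e_1+(\partial_t-\rho\Delta)e_2\le-c(e_1+e_2).\tag{8}
$$
Then $\|(\phi,\psi)(t)\|\le Ke^{-\lambda(t-s)}\|(\phi,\psi)(s)\|$, with $K,\lambda>0$ determined by $L$ and $c$.

*Proof.* Take $s=0$ and $N=\|(\phi,\psi)(0)\|$. For $x_0\in\mathbb R^d$ and $\nu>0$, let
$$
\zeta(x)=c_\nu\exp\big(-\sqrt{1+\nu^2|x-x_0|^2}\big),\qquad\int\zeta=1.\tag{9}
$$
Then $|\nabla\zeta|\le\nu\zeta$ and $|\Delta\zeta|\le d\nu^2\zeta$. For small $\nu$, testing (8) with $\zeta$ gives $\int\zeta\phi(t)^2\le CN^2e^{-ct/2}$, uniformly in $x_0$. The heat kernel at time $\tau$, centred at $x_0$, is at most $C_\tau\zeta$. Hence
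$$\big\|e^{\tau\Delta}|\phi(t)|\big\|\le C_\tau Ne^{-ct/4}.$$

Let $\lambda=\min(c/4,\varepsilon\gamma/2)$, $\Phi=\sup_te^{\lambda t}\|\phi(t)\|$ and $\Psi=\sup_te^{\lambda t}\|\psi(t)\|$. The second inequality in (7) gives $\Psi\le N+2\kappa\Phi$. The first, with Duhamel's formula on $[(t-\tau)_+,t]$, gives
$$\Phi\le C_\tau N+\tau e^{\lambda\tau}(\Phi+\Psi).$$
Choosing $\tau$ with $\tau e^{\lambda\tau}(1+2\kappa)\le1/2$ yields $\Phi+\Psi\le CN$. ∎

For a rectangle $\mathcal Q$, let $\operatorname{dist}(z,\mathcal Q)$ be the supremum over $x$ of the max-norm distance from $z(x)$ to $\mathcal Q$.

**Lemma 8 (contraction).** Assume (H). There are $\sigma,K,\lambda>0$ such that, if $\operatorname{dist}(S(\tau,s)z,\mathcal R)\le\sigma$ for $s\le\tau\le t$, then
$$\|D_zS(t,s)z\|\le Ke^{-\lambda(t-s)} .$$

*Proof.* The linearization of (5) is
$$\phi_t=\Delta\phi+(1-U^2-m)\phi+\psi,\qquad\psi_t=\rho\Delta\psi-\varepsilon(\phi+\gamma\psi).$$
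Kato's inequality gives (7). It remains to construct an energy satisfying (8).

*Choice of constants.* For $0<\theta<1/\sqrt5$ define
$$\alpha=\frac{1-5\theta^2}{4\theta}>0,\qquad q(U)=U-\tfrac53U^3+2\alpha(1-U^2),$$
$$\Lambda=2(\alpha+\theta)\big(2\alpha+\tfrac{10}3\theta\big)=\frac{(1-\theta^2)(3+5\theta^2)}{12\theta^2}.$$
Since $q'(\theta)=0$, for $U\ge0$ we have
$$
q(\theta)-q(U)=(U-\theta)^2\big(2\alpha+\tfrac{10}3\theta+\tfrac53U\big)\ge\frac{\Lambda(U-\theta)^2}{2(\alpha+\theta)}.\tag{10}
$$
Also $q(\theta)=(3-12\theta^2+5\theta^4)/(6\theta)$, so
$$\Lambda-q(\theta)^2=\frac{78-189\theta^2+120\theta^4-25\theta^6}{36}\ge\frac{56}{45}.$$
Indeed, the polynomial decreases in $\theta^2\in[0,1/5]$, and equality holds at $\theta^2=1/5$.

As $\theta$ varies, $\Lambda$ takes every value in $(4/3,\infty)$. By (H) we can fix $\theta$ with
$$\max(\kappa,4/3)<\Lambda<g_*^2+56/45 .$$
Then $q(\theta)<g_*$, and (10) gives
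$$
G-q(U)>\frac{\kappa(U-\theta)^2}{2(\alpha+\theta)}\qquad\text{on }\mathcal R.\tag{11}
$$
Fix $0<\sigma<\alpha$ such that (11) holds on the closed $\sigma$-neighbourhood of $\mathcal R$.

*The energy.* Put
$$h=\frac{U+\alpha}{\theta+\alpha},\qquad \chi=\frac{\phi}{h},\qquad e_1=\frac{\phi^2}{h},\qquad e_2=\frac{\psi^2}{\varepsilon}.$$
The function $h$ is bounded above and below by positive constants. We have
$$(\partial_t-\Delta)e_1=2\chi(\partial_t-\Delta)\phi-\chi^2(\partial_t-\Delta)h-2h|\nabla\chi|^2 .$$
Substituting the equations and dropping the gradient terms gives
$$
(\partial_t-\Delta)e_1+(\partial_t-\rho\Delta)e_2\le-\frac{G-q(U)+m(U+2\alpha)}{\alpha+\theta}\chi^2-\frac{2(U-\theta)}{\alpha+\theta}\chi\psi-2\gamma\psi^2 .
$$
The term containing $m$ can be discarded because $m(U+2\alpha)\ge0$. Inequality (11) says exactly that the remaining quadratic form in $(\chi,\psi)$ is negative definite. By compactness it is uniformly so. This proves (8), and Lemma 7 applies. ∎

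**Lemma 9 (attraction).** Let $u_-\le0\le u_+$, $g_\pm=b-\kappa u_\mp$ and $\mathcal Q=[u_-,u_+]\times[g_-,g_+]$. Let $Y=(U,G)$ solve (5) on $[s,T]$. Suppose that, for some $c>0$,
$$F(U)+g_+\le-c(U-u_+)\ \text{ where }U>u_+,\qquad F(U)+g_-\ge c(u_--U)\ \text{ where }U<u_-.$$
Then $\operatorname{dist}(Y(t),\mathcal Q)\le Ke^{-\lambda(t-s)}\operatorname{dist}(Y(s),\mathcal Q)$, with $K,\lambda>0$ determined by $c$.

*Proof.* Let $(\hat U,\hat G)$ be the coordinatewise projection of $(U,G)$ onto $\mathcal Q$. Put $\phi=U-\hat U$ and $\psi=G-\hat G$. Then
$$\phi U\ge0,\qquad\phi\,(F(U)+\hat G)\le-c\phi^2,\qquad\psi\,(\beta-\hat U-\gamma\hat G)\le0 .$$
The functions $|\phi|,\phi^2$ are convex in $U$, and $|\psi|,\psi^2$ are convex in $G$. The chain rule for convex functions therefore gives (7), and also
$$(\partial_t-\Delta)\phi^2\le-2c\phi^2+2\phi\psi,\qquad(\partial_t-\rho\Delta)\frac{\psi^2}\varepsilon\le-2\phi\psi-2\gamma\psi^2 .$$
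Add these inequalities and apply Lemma 7. ∎

For $\mathcal Q=\mathcal R$, the first hypothesis of Lemma 9 always holds, since $F(U)+b=F(U)-F(M)\le-2(U-M)$ for $U>M$. The second holds in each of two cases:

* **Case I:** $g_*>2/3$. Indeed, $F\ge-2/3$ on $(-\infty,0]$, and $F$ grows cubically at $-\infty$.
* **Case II:** (H) holds and $U\ge-1/4$ throughout. Indeed, $F(U)+g_*\ge g_*-1/4>0$ on $[-1/4,0]$.

## 4. Global attraction for large $\gamma$

For $\kappa<1$ put
$$b_0=\tfrac23(1-\kappa)^{3/2}=-\min_{U\le0}\big(F(U)-\kappa U\big).$$
The inequality $9\beta^2\gamma>4(\gamma-1)^3$ is equivalent to $b>b_0$. Case I does not reach this threshold. We show that solutions eventually fall into Case II.

**Lemma 10.** There is $\gamma_0\ge1000$, depending only on $d$, with the following property. Let $\gamma\ge\gamma_0$ and $b_0<b\le1$. For every $R$ there is $T$ such that every solution of (5) of norm at most $R$ at time $s$ satisfies $U\ge-1/4$ for $t\ge s+T$.

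*Proof.* **Step 0: rough bounds.** We have $\kappa\le10^{-3}$ and $b>2/3-\kappa$. Lemma 9 applies with $u_-=-6/5$ and $u_+=3$. Indeed, $F(u_-)+g_->0>F(u_+)+g_+$, and $F'\le-0.44$ outside $[u_-,u_+]$. After a time depending on $R$, the solution is within $\kappa$ of that rectangle, so
$$
-5/4\le U\le4,\qquad|G-b|\le4\kappa,\qquad G\ge0.65.\tag{12}
$$
We consider only such times. In particular,
$$
U_t-\Delta U\ge F(U)+0.65\qquad\text{where }U\le0.\tag{13}
$$

**Step 1: seeds spread.** Let $R_0=20d+2\pi$. Call $(x_1,t_1)$ a *seed* if $U(\cdot,t_1)\ge-1/4$ on the ball $B(x_1,R_0)$. We claim that then
$$U(x,t)\ge-1/4\qquad\text{whenever } |x-x_1|\le(t-t_1)/20 .$$

Let $P(\xi)=-\frac34+\frac12\cos(\xi/2)$ on $[0,2\pi]$, extended continuously by constants. Set
$$z=P\big(|x-x_1|-20d-(t-t_1)/20\big),\qquad t\ge t_1.$$
This function is $C^{1,1}$, and $z\le U$ at time $t_1$. In the transition zone, $|P'|\le1/4$ and $-P''=(z+3/4)/4$. Thus
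$$z_t-\Delta z\le\frac1{40}+\frac z4+\frac3{16}\le F(z)+0.65,$$
because $F(z)\ge z/4-\sqrt3/4$ for $z\le0$. Outside that zone $z$ equals $-1/4$ or $-5/4$, and $F(z)+0.65>0$.

By (13) and $F'\le1$, we get $(\partial_t-\Delta)(z-U)_+\le(z-U)_+$. Hence $z\le U$, which proves the claim.

**Step 2: a criterion for a seed.** Let $v=(-1/8-U)_+$, so that $0\le v\le2$. By (13), $(\partial_t-\Delta)v\le v$, and hence $v(t+1)\le e\cdot e^{\Delta}v(t)$.

Call a cube $Q$ of side $L$ and centre $x_Q$ *good at time $t$* if
$$|Q\cap\{U(\cdot,t)<-1/8\}|\le\vartheta .$$
The heat kernel is bounded and has Gaussian tails. We can therefore fix $L$ large and $\vartheta>0$ small, depending only on $d$, so that $v(t+1)\le1/8$ on $B(x_Q,R_0)$ for every good cube. Then $(x_Q,t+1)$ is a seed.

Let $V=\min\{(U+1/8)_+,1/8\}$ and $E=\{U\ge-1/16\}$. On a cube that is not good, $V$ vanishes on a set of measure greater than $\vartheta$. Since $V\ge1/16$ on $E$, Poincaré's inequality gives
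$$
|Q\cap E|\le C_d\int_Q|\nabla V|^2,\tag{14}
$$
with $C_d$ depending only on $d$. Set $\gamma_0=\max(1000,3C_d)$.

**Step 3: good cubes must occur.** Let $\Theta$ be the concave $C^{1,1}$ function with $\Theta(0)=0$ and $\Theta'(U)=1-8V$. Since $-mU\Theta'(U)\ge0$,
$$
(\partial_t-\Delta)\Theta(U)+(\partial_t-\rho\Delta)\frac G{\varepsilon\gamma}\ge D+8|\nabla V|^2,\tag{15}
$$
where
$$D=\Theta'(U)(F(U)+G)+b-\kappa U-G .$$
By (12), $|b-\kappa U-G|\le8\kappa$. There are three regions:

* If $U\le-1/8$, then $D=F(U)-\kappa U+b\ge b-b_0$.
* If $-1/8\le U\le-1/16$, then $D\ge1/4-8\kappa\ge\kappa$.
* On $E$, we have $D\ge-8\kappa$.

Thus $D\ge\mu-9\kappa\mathbf 1_E$, where $\mu=\min(b-b_0,\kappa)>0$.

Tile $\mathbb R^d$ by cubes of side $L$. Fix $x_0$ and take the weight $\zeta$ of (9). Choose $\nu$ so small that $\zeta$ varies by at most a factor $2$ on each cube and
$$\int|\Delta\zeta|\Big(|\Theta(U)|+\frac{\rho|G|}{\varepsilon\gamma}\Big)\le\frac\mu4 .$$
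Then choose $\ell$ with $9\kappa\int_{|x-x_0|>\ell}\zeta\le\mu/4$. By (12), these choices are independent of $x_0$, $m$ and the solution.

On a cube that is not good, (14) gives
$$9\kappa\int_{Q\cap E}\zeta\le18\kappa C_d\int_Q\zeta|\nabla V|^2\le8\int_Q\zeta|\nabla V|^2 .$$
As long as no cube meeting $B(x_0,\ell)$ is good, testing (15) with $\zeta$ therefore gives
$$\frac d{dt}\int\zeta\Big(\Theta(U)+\frac G{\varepsilon\gamma}\Big)\ge\frac\mu2 .$$
The integral is bounded, by (12). So one of these cubes becomes good within a uniformly bounded time. By Steps 1 and 2, $U(x_0,t)\ge-1/4$ for all $t$ beyond a further uniformly bounded time. Since $x_0$ was arbitrary, the lemma follows. ∎

## 5. Proofs of the averaging theorems

Convexity gives $b=M^3/3-M\ge2/3+3(M-2)$. Hence
$$
g_*\ge b(1-\kappa/3)-16\kappa/9.\tag{16}
$$
If $\gamma\ge8$ and $b>b_0$, then $b>\frac23(7/8)^{3/2}>0.545$, and (16) gives $g_*>0.3$. Thus
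$$
\gamma\ge8\ \text{ and }\ b>b_0\quad\Longrightarrow\quad\text{(H)}.\tag{17}
$$

### Proof of Theorem 1

**(a)** Let $K_1\ge1$ be the constant of Lemma 9 in Case II. Choose $r>0$ with $K_1r<\min(\sigma,1/4)$. By a continuity argument, solutions of (5) starting within distance $r$ of $\mathcal R$ stay within distance $K_1r$ of it. Those starting in $\mathcal R$ stay in $\mathcal R$.

Lemma 8 therefore applies on the convex set $\{z:\operatorname{dist}(z,\mathcal R)\le r\}$. Integrating the derivative along segments gives (S), and Lemma 6 gives (6).

**(b)** By Lemma 9 in Case I, solutions starting in a given ball of $X\times X$ remain within $\sigma$ of $\mathcal R$ after a uniformly bounded time. Use Gronwall's inequality before that time and Lemma 8 afterwards. On every ball we obtain
$$
\|D_zS(t,s)z\|\le Ke^{-\lambda(t-s)},\qquad t\ge s\ge0,\tag{18}
$$
with $K$ depending on the radius and on $R$. This gives (S), and hence (6).

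**(c), sufficiency.** Condition (H) holds by (17). If $b>1$, then (16) gives $g_*>2/3$, and (b) applies. If $b_0<b\le1$, Lemma 10 and Case II of Lemma 9 give the same uniform attraction to $\mathcal R$. So (18) and (6) follow as in (b).

**(c), necessity.** If $b\le b_0$, the unforced system (5) has a constant equilibrium $(U_1,G_1)$ with $-\sqrt{1-\kappa}\le U_1<0$. Take it as the datum, with $m=0$ and $J=-j\min(t,1)$, where $0<j<1$. Then $\delta\le3j$, and the averaged solution is constant.

Put $v=-f-U_1$, $z=\gamma(G_1-g)$ and $N(v)=F(U_1+v)-F(U_1)-\kappa v$. The function $N$ is positive and increasing on $(0,|U_1|]$. We have $v(0)=z(0)=0$ and
$$v'=N(v)+\kappa(v-z)+j\mathbf 1_{t<1},\qquad(v-z)'=(\kappa-\varepsilon\gamma)(v-z)+N(v)+j\mathbf 1_{t<1}.$$
While $0\le v\le|U_1|$, the second equation gives $v\ge z$. The first then gives $v'\ge N(v)+j\mathbf 1_{t<1}$. Hence $v$ reaches $|U_1|$, and the error is at least $|U_1|-j$. Letting $j\to0$ shows that (6) fails.

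**(d)** Both solutions stay in the ball $\mathcal B$ of radius $R'$. By (18), there is $T$ such that $S(s+T,s)$ has derivative of norm at most $1/4$ on $\mathcal B$, for all $s$.

On the ball of radius $R'+1$, the map $S_J(s+T,s)-S(s+T,s)$ is $O(\delta)$ by Lemma 5, and its second derivative is bounded. Taylor's formula with step $\sqrt\delta$ shows that its derivative is $O(\sqrt\delta)$ on $\mathcal B$. For small $\delta$, the map $S_J(s+T,s)$ is therefore $\frac12$-Lipschitz on $\mathcal B$. Iteration proves (d). ∎

### Proof of Corollary 2

Write $M=p(1+\xi)$, with $\xi>0$. Subtracting the equations for $M$ and $p$ and using (3) gives
$$(p^2-1)\xi+p^2\xi^2+p^2\xi^3/3=\kappa<(p^2-1)/4 .$$
So $\xi+\xi^2<1/4$, which implies $\xi<2/9$. Therefore
$$g_*=p^3/3-p-\kappa p\xi>p(5p^2-17)/18 .$$

Let $p\ge2$. Then $g_*>1/3$, which gives (H) if $\kappa\le4/3$. If $\kappa>4/3$, then $p^2>19/3$ and $g_*>p/2>\sqrt\kappa$, so (H) holds again. If $p^2\ge5$, then moreover $g_*>2/3$.

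If $\gamma\ge8$, (H) follows from (17). If $\gamma\ge6$ and $b\ge2/3$, then (16) gives $g_*\ge1/3$, and hence (H). Theorem 1 now yields all the averaging statements.

Finally, an admissible pair with $p^2<5$ and $\gamma<\gamma_0$ satisfies $\beta=p+\gamma(p^3/3-p)<\sqrt5\,(1+2\gamma_0/3)$. These pairs form a bounded set. ∎

### Proof of Theorem 3

The operator
$$\mathcal L=\begin{pmatrix}\Delta+1-p^2&1\\-\varepsilon&\rho\Delta-\varepsilon\gamma\end{pmatrix}$$
generates an analytic semigroup on $X\times X$. By hypothesis, replacing $\Delta$ by $-k\le0$ gives a matrix with negative trace and positive determinant. Thus, for $\operatorname{Re}z\ge0$, the polynomial
$$\Pi(k)=(z+k+p^2-1)(z+\varepsilon\gamma+\rho k)+\varepsilon$$
has no root in $[0,\infty)$, which is the spectrum of $-\Delta$ on $X$. It has degree two if $\rho>0$ and degree one if $\rho=0$. Factoring it shows that $\Pi(-\Delta)$ is invertible, and Cramer's rule then gives a bounded inverse of $z-\mathcal L$. By analyticity, $\|e^{t\mathcal L}\|\le Ke^{-2\lambda t}$ for some $K,\lambda>0$.

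The deviation $Z=(U-p,G-w_0)$ solves $Z'=\mathcal LZ+\mathcal N(t,Z)$. If $m\le r$ and $\|Z\|\le a\le1$, then $\|\mathcal N\|\le C(a^2+r)$, and $\mathcal N$ has Lipschitz constant at most $C(a+r)$.

By Duhamel's formula, for small $r$ and $r_1$, solutions starting within $r_1$ of rest stay within $C'(r_1+r)$ of it. By Gronwall's inequality, any two of them satisfy the estimate in (S). Apply the first fact to $Y$ with $r_1=r$, and then both facts with $r_1=(2C'+1)r$. This gives (S), and Lemma 6 applies. ∎

## 6. Proof of Theorem 4

**(a)** Let $w=g-G$ and $\tau=\pi/\omega_1$. We have $w_t=(\rho\Delta-\varepsilon\gamma)w+\varepsilon J-\varepsilon(u-U)$. Since $\|J\|_2$ is bounded and $\|u-U\|=O(1/\omega_1)$,
$$w(t+\tau)-e^{\tau(\rho\Delta-\varepsilon\gamma)}w(t)=\frac{2\varepsilon}{\omega_1}\big(A\cos\omega_1t+B\cos\omega_2t\big)+O(\omega_1^{-2}).$$
The left side has norm at most $2\sup_t\|w\|$. At $t=0$ the bracket equals $A+B$. At the multiple of $2\pi/\omega_1$ nearest to $\pi/\eta$, it equals $A-B+O(1/\omega_1)$. The claim follows from $\max(|A+B|,|A-B|)=|A|+|B|$.

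**(b)** Take $\gamma=3$, $\varepsilon=10^{-5}$ and $b=b_0+\mu$, with $\mu>0$ small. Put $u_1=\sqrt{2/3}$ and $G_1=F(u_1)=7u_1/9$. At $\mu=0$ we have $p=2u_1$ and $w_0=-2u_1/9$. So, for small $\mu>0$, the pair is admissible and $w_0<-0.18$.

We consider spatially constant solutions of (5). For any $m\ge0$, the rectangle $|U|\le3$, $|G|\le2$ is invariant, and $|G'|\le11\varepsilon$ there. If $m=3/4$, then $U'=U/4-U^3/3+G$. In that case
$$U'\le-\tfrac1{24}\ \text{ if }U\ge-1,\ G\le-\tfrac18;\qquad U'\ge\tfrac1{24}\ \text{ if }U\le1,\ G\ge\tfrac18 .$$

*An unstable trajectory.* Starting from rest, define $m$ by repeating four phases.

1. From a state with $U\ge1$ and $G\le-1/6$, use $m=3/4$ until $U=-u_1$. This takes time at most $96$, during which $G\le-1/8$.
2. Hold $U=-u_1$ by choosing $m=(G_1-G)/u_1$, until $G=G_1$. Here $G'=3\varepsilon(G_1+\mu-G)$. The duration is finite and tends to infinity as $\mu\to0$, while $\int m\,dt\le1/(\varepsilon u_1)$.
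3. Use $m=3/4$ until $U=1$. This takes time at most $96$, during which $G\ge1/8$.
4. Use $m=0$ until $G=-1/6$. In this phase $U$ stays at least $1$, so $(U-p)^2+(G-w_0)^2/\varepsilon$ decays exponentially. Since $w_0<-0.18$, the duration is bounded uniformly in $\mu$.

Phase 2 always ends at $(-u_1,G_1)$. Hence $m$ and the trajectory $Y$ are eventually periodic.

The divergence of the planar vector field is $1-U^2-m-3\varepsilon$, which equals $1/3-3\varepsilon-m$ in phase 2. Fix $\mu$ so small that its mean over a period is positive. Then there is $c>0$ such that no nonempty open set of states, at any given time, stays within $c$ of $Y$ forever. Otherwise, by Liouville's formula, its area would tend to infinity inside a bounded set.

*Perturbing $m$.* Choose $t_1>0$ within the first phase so that $U\ge1$ on $[0,t_1]$. On this interval replace $U$ by $U+c_1t+c_2t^2$. Solve the second equation of (5) for $G$, and define $\tilde m$ by the first. Put $\tilde m=m$ after $t_1$. As $(c_1,c_2)\to0$, we have $\tilde m\ge0$ and $\tilde m\to m$ uniformly.

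The state at time $t_1$ is an affine function of $(c_1,c_2)$. This function is invertible: a nonzero perturbation vanishing at $t_1$ is a multiple of $t(t-t_1)$, so it has one sign and changes $G(t_1)$. The perturbations therefore reach a neighbourhood of $Y(t_1)$. Consequently there are $\tilde m$, arbitrarily close to $m$, whose averaged solution from rest differs from $Y$ by more than $c$ at some time.

*Realization by a stimulus.* Choose a Lipschitz function $a(t)$, with $0\le a\le\sup\sqrt{2\tilde m}$, for which $\sup_s\int_s^{s+1}|a^2/2-\tilde m|$ is as small as we wish. This is possible because $\tilde m$ is piecewise smooth and eventually periodic. Let $J=a(t)\sin\omega t$.

Integration by parts shows that the defect $\delta(J,\tilde m)$ can be made arbitrarily small by then taking $\omega$ large. Also $\delta(J,m)\le\delta(J,\tilde m)+\sup|m-\tilde m|$. The stimuli $(J,m)$ and $(J,\tilde m)$ have uniformly bounded size and give the same solution of (1). Uniform averaging would thus imply
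$$c\le C\big(\delta(J,m)+\delta(J,\tilde m)\big).$$
The right side can be made arbitrarily small, a contradiction. ∎
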